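\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Simple periodic quotients of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group, possibly with torsion. We find an integer $k=k(G)$ such that, for every $m$, each countable group of exponent $m$ embeds in continuum many pairwise non-isomorphic simple quotients of $G$ of exponent $km$.

Such families of simple quotients exist in every sufficiently large exponent that satisfies the divisibility condition of Ivanov and Olshanskii. If $G$ has no non-trivial finite normal subgroup and $G^e$ is torsion-free, they also exist for every large multiple $n$ of $e$, with no additional power of $2$. They can then be made to contain any given countable group without involutions whose exponent divides $n$.
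\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and $n\in\N$, write $G^n$ for the subgroup generated by all $n$-th powers. The {\it exponent} of $G$ is the least $n$ with $G^n=\{1\}$. A hyperbolic group is {\it non-elementary} if it is not virtually cyclic. Such a group has a largest finite normal subgroup $E(G)$. This subgroup dies in every infinite simple quotient, so we shall usually replace $G$ by $G/E(G)$.

The free Burnside group $B(2,n)=F_2/F_2^n$ is infinite for all large $n$. This is due to P. Novikov and S. Adian \cite{NA} for odd $n$, and to S. Ivanov \cite{Iv} and I. Lys\"enok \cite{Lys} for even $n$. To state the extension to a hyperbolic group $G$, let $K$ range over its finite subgroups. Let $n_0/2$ be the least common multiple of the exponents of the holomorphs $Hol(K)$, let $k_0$ be the least integer with $2^{k_0-3}>\max|K|$, and put $p(G)=2^{k_0+5}n_0$.

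\begin{theorem}[S. Ivanov, A. Olshanskii \cite{IO}]\label{thm:IO}
If $G$ is a non-elementary hyperbolic group, then $G/G^n$ is infinite for every sufficiently large multiple $n$ of $p(G)$.
\end{theorem}

One would like to know how rich the family of quotients of $G/G^n$ is. For $n$ as above, A. Minasyan, Olshanskii and D. Sonkin \cite{MOS} constructed a continuum of non-isomorphic quotients of $G$ of exponent $2n$. They showed that these can be taken centerless if $E(G)=\{1\}$.

More is known when $G$ has no torsion. The group $F_2$ has a continuum of simple quotients of exponent $n$ if $n$ is large and either odd (V. Atabekyan \cite{At}) or divisible by $2^9$ (Sonkin \cite{So2}). Yu. Semenov obtained infinite simple quotients of large odd exponent for non-cyclic torsion-free hyperbolic groups (see \cite{Ku}). For large odd $n$, every countable group of exponent $n$ embeds in a quotient of $B(2,n)$. This follows from a theorem of V. Obraztsov \cite[Thm.~35.1]{Ol}; see also \cite{Iv2,So1,CG}.

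R. Coulon \cite{C2} developed a general theory of periodic quotients of even exponent. There the exponent must be divisible by $2^{\nu+2}$, where $\nu$ bounds the lengths of certain chains of conjugates in finite subgroups. In a group of exponent $m$ such chains may have length $m-1$, so that this condition is exponential in $m$.

Our aim is to produce simple quotients with prescribed subgroups, allowing torsion in $G$ and involutions in the subgroups, and losing only a constant factor in the exponent. Let us say that a group $H$ is {\it $n$-embeddable over $G$} if $G$ has continuum many pairwise non-isomorphic simple quotients $G/N$ of exponent $n$, with $N$ torsion-free, each of which contains a copy of $H$. In the next two theorems $c$ is an absolute constant; it does not depend on $G$.

\begin{thm}\label{thm:main}
Let $G$ be a non-elementary hyperbolic group with $E(G)=\{1\}$, and let $n$ be a sufficiently large multiple of $p(G)$. For every $m$ such that $2m$ divides $n$ and $cm\le n$, each countable group $H$ with $H^m=\{1\}$ is $n$-embeddable over $G$.
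\end{thm}

Already for $H=\{1\}$ this strengthens \cite[Thm.~3]{MOS}: the quotients are simple rather than centerless, and the exponent need not be doubled. Applying Theorem~\ref{thm:main} to $G/E(G)$ and $n=km$, we get a bound that is best possible up to the value of $k$.

\begin{cor}\label{cor:linear}
For every non-elementary hyperbolic group $G$ there is $k\in\N$ such that, for all $m$, every countable group of exponent $m$ embeds in a simple quotient of $G$ of exponent $km$. If $G$ is torsion-free, one can take $k$ to be a power of $2$.
\end{cor}

Our second aim is to remove the large power of $2$ from the exponent. An {\it $L$-colouring} of a group $\Gamma$ is a family of homomorphisms $\chi_K\colon K\to L$, one for each finite $K\le\Gamma$, with the following property: whenever $gKg^{-1}\le K'$, the homomorphisms $\chi_K$ and $x\mapsto\chi_{K'}(gxg^{-1})$ are conjugate in $L$. Call $e\in\N$ {\it admissible} for $G$ if $G$ has an $L$-colouring with $L^e=\{1\}$ and all $\chi_K$ injective.

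If $G^e$ is torsion-free, then $e$ is admissible: take $L=G/G^e$. In particular, $1$ is admissible for a torsion-free group. Every hyperbolic group has an admissible number. Indeed, its finite subgroups can be made to act freely on one finite set, and such actions are unique up to conjugacy in the symmetric group.

\begin{thm}\label{thm:mult}
Let $G$ be a non-elementary hyperbolic group with $E(G)=\{1\}$. There is $n_1=n_1(G)$ with the following property. Let $m$ be admissible for $G$ and let $n\ge n_1$ be a multiple of $m$. Assume that either $n\ge cm^2$, or $n\ge cm$ and $n/m$ is even. Then each countable group $H$ with $H^m=\{1\}$ is $n$-embeddable over $G$.
\end{thm}

When $H$ has no involutions, nothing is lost in the exponent.

\begin{thm}\label{thm:odd}
Let $G$ be a non-elementary hyperbolic group with $E(G)=\{1\}$, let $e$ be admissible for $G$, and let $n$ be a sufficiently large multiple of $e$. Then each countable group $H$ with $H^n=\{1\}$ and without involutions is $n$-embeddable over $G$.
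\end{thm}

For odd $n$ the last theorem covers all countable groups of exponent $n$. We do not know whether the same is true for even $n$; see Remark~\ref{rem:open}.

The proofs follow the scheme of T. Delzant and M. Gromov \cite{DG}, as developed by Coulon \cite{C1,C2}, and we quote their small cancellation theorem. Chains of conjugates come from \cite{C1}. The use of central half-turns, quarter-turns and identities of dihedral groups in Section~\ref{sec:finite} is adapted from \cite{Iv,Lys,C2}. Relations of odd exponent in the presence of involutions were used by M. Amelio \cite{Am}, under strong restrictions on finite subgroups.

We add two ingredients. Colourings separate the given torsion from the torsion created during the induction. Thin actions (Section~\ref{sec:thin}) make the geometric constants independent of the lengths of chains, and this gives the linear dependence on $m$.

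\section{An application}

For some groups Theorem~\ref{thm:mult} determines exactly which large exponents occur.

\begin{cor}\label{cor:exact}
Let $G$ be a non-elementary hyperbolic group whose maximal finite subgroups are malnormal and intersect pairwise trivially. For all large $n$, the group $G$ has an infinite simple quotient of exponent $n$ with torsion-free kernel if and only if $n$ is divisible by the order of every torsion element of $G$. In that case there is a continuum of such quotients.
\end{cor}

\begin{proof}
Necessity is clear. Let $L$ be the direct product of representatives of the conjugacy classes of maximal finite subgroups. Conjugating each finite subgroup into a representative defines an injective $L$-colouring. Since $E(G)=\{1\}$, Theorem~\ref{thm:mult} applies with $m$ equal to the exponent of $L$.
\end{proof}

J. Wiegold asked whether $W=\langle x,y~\|~x^2=y^4=(xy)^8=1\rangle$ has uncountably many quotients that are $2$-groups. Several affirmative solutions are given in \cite[Sec.~2]{MOS}. The group $W$ is a cocompact Fuchsian group, so each non-trivial finite subgroup fixes exactly one point of the hyperbolic plane, and Corollary~\ref{cor:exact} applies. Thus $W$ has a continuum of simple quotients of exponent $n$ for every large multiple $n$ of $8$. Moreover, by Theorem~\ref{thm:mult} there is $l_0$ such that every countable group of exponent $2^l$ embeds in continuum many simple quotients of $W$ of exponent $2^{l+l_0}$.

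\section{Preliminaries}

Let a group $\Gamma$ act isometrically on a length space $X$ which is $\delta$-hyperbolic in the four-point sense, with $\delta>0$. A {\it segment} is a $(1,\delta)$-quasigeodesic parametrized by arc length. The symbol $O(s)$ denotes a quantity bounded by an absolute constant times $s$. We write $\|g\|=\lim|g^jx-x|/j$, and $g$ is {\it loxodromic} if $\|g\|>0$. The set of elements of $\Gamma$ that move both $x$ and $y$ by at most $d$ is denoted by $S(x,y;d)$. Finally, $[g,h]=ghg^{-1}h^{-1}$, $\iota_g$ is conjugation by $g$, and $D(2k)$ is the dihedral group of order $2k$.

We use the following standard consequences of approximation by trees; see \cite{CDP} and \cite[Secs.~2, 3]{C1}.

\begin{itemize}
\item[(H1)] An element $g\in S(x,y;d)$ moves each point of a segment $\gamma$ from $x$ to $y$ by at most $d+O(\delta)$. If $|x-y|$ exceeds a suitable absolute multiple of $d+\delta$, then, up to an error $O(\delta)$, $g$ acts on the middle half of $\gamma$ as a shift along $\gamma$ of length $\|g\|$.
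\item[(H2)] A finite subgroup has an orbit of diameter $O(\delta)$. For any $g\in\Gamma$ and $J\in\N$ there is $x\in X$ with $|g^jx-x|\le j\|g\|+O(\delta)$ for $1\le j\le J$.
\item[(H3)] Let $g$ be loxodromic, and let $E_\Gamma(g)$ be the stabilizer of its pair of fixed points in $\partial X$. This is also the stabilizer of the {\it cylinder} $Y_g$, a strongly quasiconvex set at Hausdorff distance $O(\delta)$ from a $(1,O(\delta))$-quasigeodesic joining these points. An element $f$ fixing both points acts on $Y_g$ as a shift of length $\|f\|$, up to $O(\delta)$.
\item[(H4)] If $g$ is loxodromic, then $d(x,Y_g)\le|gx-x|+O(\delta+\delta^2/\|g\|)$. Moreover, either $d(x,Y_g)\le|gx-x|+O(\delta)$, or some point within $|gx-x|$ of $x$ is moved by $g$ a distance $O(\delta)$.
\end{itemize}

A {\it filling} consists of a conjugation-invariant family $\E$ of subgroups $E=E_\Gamma(g)$, with cylinders $Y_E$, and an equivariant choice of infinite cyclic normal subgroups $Z_E\lhd E$ of finite index. Let $N$ be the subgroup generated by all $Z_E$, and put $\bar\Gamma=\Gamma/N$. The {\it cone-off} $\dot X$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each $Y_E$. Let $V$ be the set of apices and let $\bar X=\dot X/N$. The maps $X\to\dot X\to\bar X$ are equivariant and $1$-Lipschitz. In both $\dot X$ and $\bar X$, the apices are at distance at least $\rho$ from the image of $X$ and at least $2\rho$ from each other.

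\begin{theorem}[{\cite{DG}, \cite[Sec.~5]{C1}, \cite[Sec.~4]{C2}; see also \cite[Thm.~4.12]{CSW}}]\label{thm:sc}
There are absolute constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. Suppose that $\rho\ge\rho_0$ and that
\begin{itemize}
\item[(SC)] $\delta\le\delta_0$; the $5\delta$-neighborhoods of $Y_E$ and $Y_{E'}$ meet in a set of diameter at most $\Delta_0$ for $E\ne E'$ in $\E$; and $\|z\|\ge10\pi\sinh\rho$ for all $E\in\E$, $z\in Z_E\setminus\{1\}$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $\bar X$ is a $\delta_1$-hyperbolic length space;
\item[(b)] the image of the apex over $Y_E$ has stabilizer $\bar E\cong E/Z_E$ in $\bar\Gamma$;
\item[(c)] if $r\le\rho/20$ and $d(x,V)\ge2r$, then the $r$-ball about $x\in\dot X$ is mapped isometrically onto the $r$-ball about its image $\bar x$;
\item[(d)] each $g\in N\setminus\{1\}$ moves each $x\in\dot X$ by at least $\min\{d(x,V),\rho/5\}$.
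\end{itemize}
\end{theorem}

We may and do assume that $\delta_0\le1\le\delta_1$.

\section{Thin actions}\label{sec:thin}

Call a subset $S\subset\Gamma$ {\it good} if its elements of finite order generate a finite group and $[g,h]$ has finite order for all $g,h\in S$. Let $\kappa\ge100$ be an absolute constant, large enough for the proof of Lemma~\ref{lem:local} below. We say that the action of $\Gamma$ on $X$ is {\it $\theta$-thin} if:
\begin{itemize}
\item[(T1)] the numbers $\|g\|$, for $g$ of infinite order, have a positive lower bound;
\item[(T2)] $d(x,Y_g)\le|gx-x|+\theta$ for all $x\in X$ and all $g$ of infinite order;
\item[(T3)] $S(x,y;d)$ is good whenever $d\ge0$ and $|x-y|\ge\theta+\kappa d$.
\end{itemize}
The action on the rescaled space $\lambda X$ is then $\lambda\theta$-thin.

\begin{lem}\label{lem:local}
Suppose that {\rm (T1)} and {\rm (T2)} hold and that $S(x,y;\kappa\delta)$ is good whenever $|x-y|\ge\theta$. Then the action is $\kappa(\theta+\delta)$-thin.
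\end{lem}

\begin{proof}
The constants hidden in this proof do not depend on $\kappa$. By (H1), an element of finite order in $S(x,y;d)$ moves the middle half of a long segment from $x$ to $y$ by $O(\delta)$. So the hypothesis gives the following.
\begin{itemize}
\item[$(*)$] If $|x-y|\ge2\theta+O(d+\delta)$, then the elements of finite order in $S(x,y;d)$ generate a finite group.
\end{itemize}
Now let $|x-y|\ge\kappa(\theta+\delta+d)$, let $\gamma\colon[-R,R]\to X$ be a segment from $x$ to $y$, and let $g_1,g_2\in S(x,y;d)$. Suppose that $f=[g_1,g_2]$ has infinite order.

Shifts commute, so by (H1) $f$ moves the middle half of $\gamma$ by $O(\delta)$. By (T2), the points $\gamma(\pm R/2)$ are within $\theta+O(\delta)$ of $Y_f$. Hence $\gamma([-R/3,R/3])$ is $O(\delta)$-close to $Y_f$. Put $x'=\gamma(-R/4)$ and $y'=\gamma(R/4)$. Since $0<\|f\|=O(\delta)$, we can write
$$g_i=f^{j_i}s_i,\qquad |j_i|\,\|f\|\le d+O(\delta),\qquad s_i\in S(x',y';O(\delta)).$$
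By the hypothesis, $[f,s_1]$, $[f,s_2]$ and $[s_1,s_2]$ have finite order.

The usual commutator identities express $f=[f^{j_1}s_1,f^{j_2}s_2]$ as a product of conjugates of these three elements and their inverses. Each conjugator is a product of a bounded number of factors $s_i^{\pm1}$ and $f^j$ with $|j|\le|j_1|+|j_2|$. By (H3), all these conjugates lie in $S(x',y';O(d+\delta))$. By $(*)$ they generate a finite group, which contradicts the choice of $f$.
\end{proof}

\begin{lem}\label{lem:elem}
Let the action be thin, let $g$ have infinite order, and put $E=E_\Gamma(g)$. Then $E$ has a finite normal subgroup $C_E$ such that $E/C_E$ is infinite cyclic or infinite dihedral.
\end{lem}

\begin{proof}
Let $E^+\le E$ be the subgroup fixing both ends of $Y_g$. By (H3) and (T3), its elements of finite order form a finite subgroup $C_E$, and $E^+/C_E$ is abelian. The signed length of the shift is a homogeneous quasimorphism on the finite-by-abelian group $E^+$, so it is a homomorphism. By (T1), its kernel is $C_E$ and its image is discrete. Conjugation by an element of $E\setminus E^+$ changes its sign.
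\end{proof}

We now fix $\rho\ge\rho_0$ so large that $\rho/100$ exceeds $\kappa\delta_1$ plus each quantity $O(\delta_1)$ occurring in the rest of this section. Then $\Lambda=\pi\sinh\rho$ is an absolute constant.

Consider a filling satisfying (SC). Call a point of $\dot X$ or $\bar X$ {\it thick} if it is at distance at least $\rho/10$ from every apex. Say that an element {\it almost fixes} a point if it moves it by less than $\rho/100$. We record three observations.
\begin{itemize}
\item An element that almost fixes a point within $\rho/2$ of an apex fixes this apex.
\item Let $x\in\dot X$ be thick and let $\bar g$ almost fix $\bar x$. By Theorem~\ref{thm:sc}(c),(d), exactly one preimage $g$ of $\bar g$ moves $x$ by less than $\rho/25$, and $g$ almost fixes $x$. We call $g$ the {\it lift of $\bar g$ at $x$}. By uniqueness, lifts at $x$ respect products whenever they are defined. A thick path almost fixed by $\bar g$ lifts to $\dot X$, and the lift of $\bar g$ is constant along it.
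\item Let $\hat x\in X$ be the radial projection of a thick point $x\in\dot X$. If $g$ almost fixes $x$, then $|g\hat x-\hat x|\le\Lambda$ in the metric of $X$. This follows from the definition of the cone-off metric, in which points at distance $\Lambda$ along the base of a cone make the angle $\pi$ at its apex.
\end{itemize}

\begin{lem}\label{lem:thinquot}
There is an absolute constant $\theta_1$ with the following property. Let $\Gamma$ act $1$-thinly on $X$, and consider a filling satisfying {\rm (SC)}. Suppose that $\|g\|\ge\eta>0$ for every $g$ of infinite order that lies in no member of $\E$. Then the action of $\bar\Gamma$ on $\bar X$ is $\theta_1$-thin, and $\|\bar g\|\ge\min\{1,\eta/\Lambda\}$ for every $\bar g\in\bar\Gamma$ of infinite order.
\end{lem}

\begin{proof}
Let $\bar g$ have infinite order. It fixes no apex, so every point that it almost fixes is thick. Assume that $\|\bar g\|<1$. Put $J=\lceil1/\|\bar g\|\rceil$, or let $J$ be arbitrary if $\|\bar g\|=0$. By (H2), the elements $\bar g,\dots,\bar g^J$ move some point $\bar y$ by $O(\delta_1)$. If $g$ is the lift of $\bar g$ at a preimage $y$, then $g^J$ is the lift of $\bar g^J$, and so
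\begin{equation}\label{eq:J}
J\|g\|\le\Lambda.
\end{equation}
The element $g$ has infinite order and lies in no member of $\E$. Therefore $J\le\Lambda/\eta$ and $\|\bar g\|\ge\eta/\Lambda$. This proves (T1) and the last claim.

By (H4), to prove (T2) it is enough to bound $d(\bar x,Y_{\bar g})$ when $\|\bar g\|<1$ and $\bar g$ moves $\bar x$ by $O(\delta_1)$. Lift a segment from $\bar y$ to $\bar x$ to a path from $y$ to $x$. The same element $g$ almost fixes $x$, so $d(\hat x,Y_g)\le\Lambda+1$ by (T2) in $X$. By \eqref{eq:J} and (H3), $g^J$ moves $\hat x$ by at most $3\Lambda+O(1)$. Hence $\bar g^J$ moves $\bar x$ by at most $3\Lambda+2\rho+O(1)$. As $\|\bar g^J\|\ge1$, (H4) gives an absolute bound on $d(\bar x,Y_{\bar g})$.

By Lemma~\ref{lem:local}, it remains to show that $\bar S=S(\bar x,\bar y;\kappa\delta_1)$ is good if $|\bar x-\bar y|>\kappa\Lambda+4\rho+2$. Join $\bar x$ to $\bar y$ by a segment. If it is not thick, then $\bar S$ lies in the finite stabilizer of an apex. Otherwise lift it to a path from $x$ to $y$, and lift $\bar S$ along it. The lifts lie in $S(\hat x,\hat y;\Lambda)$, and this set is good by (T3). So it suffices to check that the lift $g$ of an element $\bar g\in\bar S$ of finite order has finite order.

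Join $\bar x$ by a segment to a point whose $\langle\bar g\rangle$-orbit has diameter $O(\delta_1)$. If this segment is thick, then $g$ is the lift of $\bar g$ at its far end. The whole group $\langle\bar g\rangle$ lifts isomorphically there, so $g$ has finite order. Otherwise, following the segment until it comes within $\rho/10$ of an apex, we see that $g$ lies in some $E\in\E$. If $g$ had infinite order, (T2) would place both $\hat x$ and $\hat y$ within $\Lambda+1$ of $Y_E$. This would give $|\bar x-\bar y|\le2\Lambda+4\rho+2$, which is false.
\end{proof}

For $E\in\E$, the group $E/C_EZ_E$ is finite cyclic or dihedral. We call the image in it of an element or a subgroup of $\bar E$ its {\it shadow}. The elements of $E^+$ give the rotations, and the remaining elements of $E$ give the reflections. A {\it lift} of a finite subgroup $K\le\bar\Gamma$ is a homomorphism $K\to\Gamma$ that splits the projection. Call $K$ {\it old} if it has a lift and {\it new} otherwise.

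\begin{lem}\label{lem:lifts}
Under the assumptions of Lemma~\ref{lem:thinquot}, let $K\le\bar\Gamma$ be finite.
\begin{itemize}
\item[(a)] If $K$ is new, it fixes exactly one apex. This apex is fixed by the normalizer of $K$ and by every finite subgroup containing $K$.
\item[(b)] If $K\le\bar E$, then $K$ is old if and only if its shadow is trivial or is generated by one reflection. In that case $K$ has a lift into $E$.
\item[(c)] Any two lifts of $K$ are connected by a finite sequence of moves of two kinds: conjugating by an element of $N$, and replacing a lift into some $E\in\E$ by another lift into the same $E$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F\subset\bar X$ be the set of points almost fixed by all elements of $K$. It is non-empty by (H2). By (H1), it contains every segment between two points whose $K$-orbits have diameter $O(\delta_1)$. Each preimage of a thick point of $F$ gives a lift of $K$. Conversely, by (H2), each lift of $K$ is the lift at a point $x\in X$ whose orbit has diameter $O(\delta)$.

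(a) Here $F$ has no thick points. So $K$ fixes an apex, and only one, because a segment between two apices contains a thick point. The rest follows, since finite overgroups of $K$ are new.

(b) Let $v$ be the apex over $Y_E$. If $K$ is old, join $\bar x$ to $\bar v$. We find a thick point of $F$ with a preimage within $\rho/2$ of $v$. The lift there fixes $v$, so its image is a finite subgroup of $E$, and the shadow is as claimed. Conversely, every reflection of $E/C_EZ_E$ comes from a reflection of $E/C_E$. The preimage in $E$ of the subgroup generated by the latter is finite and embeds in $\bar E$.

(c) Let the two lifts be taken at $x$ and $x'$. Follow a segment from $\bar x$ to $\bar x'$, lifting it from $x$. The lift of $K$ stays constant until we reach distance $\rho/10$ from an apex $v$, and at that moment it fixes $v$. Jump to the last point of the segment at distance $\rho/10$ from $\bar v$, and choose a preimage of it within $\rho/2$ of $v$. The lift of $K$ there also fixes $v$, so this is a move of the second kind. After finitely many such moves we reach the lift at an $N$-translate of $x'$.
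\end{proof}

\section{Finite subgroups}\label{sec:finite}

Fix integers $m\mid n$ and a group $L$ such that $L^n=\{1\}$ and $L^m$ is central in $L$. Let $\Gamma$ be a group with an $L$-colouring. An element $g$ of finite order is {\it colourless} if $\chi_{\langle g\rangle}(g)=1$. This property is invariant under conjugation, and the colourless elements of a finite subgroup $K$ form the subgroup $\ker\chi_K$.

A {\it chain} with conjugator $h$ is a sequence $g_0,\dots,g_l$ in which $g_{j+1}=hg_jh^{-1}$. It is {\it tame} if $g_1,\dots,g_{l-1}$ lie in a finite subgroup $C$ that has index at most $2$ in both $\langle C,g_0\rangle$ and $\langle C,g_l\rangle$. Every chain generating a finite group is tame.

Let $C\le\Gamma$ be finite. A {\it frame} with {\it core} $C$ is an abstract group of one of two forms. The first is $A_0*_CA_1$, where $A_0,A_1\le\Gamma$ contain $C$ with index at most $2$. The second is $C\rtimes\Z$, where the generator acts as an element of the normalizer of $C$ in $\Gamma$. Finite subgroups are frames, and so is each group $E$ from Lemma~\ref{lem:elem}, with core $C_E$.

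We shall use two alternative sets of conditions. Each comes with two numbers $q$ and $\nu$.

\medskip\noindent{\bf Type I.} Fix $\sigma\ge3$ and an even $\mu$, and assume that $2m$ and $2^{\sigma+3}\mu$ divide $n$. Put $q=n$ and $\nu=m+\sigma+2$. A {\it model} is a finite group $D(2n)^k\times M$, where $M^\mu=\{1\}$ and $M$ has a normal subgroup of order less than $2^{\sigma-2}$ with cyclic or dihedral quotient. We require:
\begin{itemize}
\item[(Ia)] every frame has a homomorphism to a model which is injective on the colourless elements of the core;
\item[(Ib)] $g_{\sigma+1}\in\langle g_1,\dots,g_\sigma\rangle$ for every tame chain $g_0,\dots,g_{\sigma+2}$ of colourless elements.
\end{itemize}

\noindent{\bf Type II.} Let $q$ be the largest odd divisor of $n$, and put $\nu=m+1$. We require:
\begin{itemize}
\item[(IIa)] orders of torsion elements divide $n$, and colourless elements have odd order;
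\item[(IIb)] if $u\ne1$ is colourless and $\langle u,huh^{-1}\rangle$ is finite, then $h$ has finite order.
\end{itemize}

In type I, too, the orders of torsion elements divide $n$, because a finite subgroup embeds in the product of a model and $L$.

\begin{lem}\label{lem:chain}
Let $\Gamma$ be of type {\rm I} or {\rm II}. If a chain $g_0,\dots,g_\nu$ generates a finite group $K$ and its conjugator $h$ has infinite order, then $h$ normalizes $K$.
\end{lem}

\begin{proof}
The elements $\chi_K(g_j)$ form a chain in $L$. Since $L^m$ is central, the elements $u_j=g_j^{-1}g_{j+m}$, $0\le j\le\nu-m$, are colourless. They form a chain in $K$ with conjugator $h$. In type II, (IIb) gives $g_m=g_0$. In type I, (Ib) gives $g_{m+\sigma+1}\in\langle g_1,\dots,g_{m+\sigma}\rangle$. In both cases some consecutive terms generate a finite group that $h$ conjugates into itself. This group is normalized by $h$ and equals $K$.
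\end{proof}

Assume from now on that $\Gamma$ is of type I or II and acts thinly. Let $E=E_\Gamma(g)$, and let $t$ generate $E^+$ modulo $C_E$. There is a homomorphism $\psi\colon E\to L$ whose restriction to each finite $K\le E$ is conjugate to $\chi_K$. Indeed, if $E=A_0*_{C_E}A_1$, conjugate $\chi_{A_0}$ and $\chi_{A_1}$ so that they agree on $C_E$. If $E=C_E\rtimes\langle t\rangle$, send $t$ to an element of $L$ that conjugates $\chi_{C_E}$ to $\chi_{C_E}\circ\iota_t$.

We define a {\it standard} subgroup $Z_E$ as follows, making the choices for one $E$ in each conjugacy class. This is equivariant because $E$ is its own normalizer.

In type I, take a homomorphism $E\to P$ to a model as in (Ia). Together with $\psi$ and the reduction of $E/C_E$ modulo $t^n$, it gives a homomorphism $E\to D(2n)\times P\times L$. This is injective on $C_E$, so its kernel is $Z_E=\langle t^n\rangle$. Thus
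\begin{equation}\label{eq:I}
E/Z_E\le D(2n)\times P\times L,
\end{equation}
and $D(2n)\times P$ is again a model. Since $m$ and the even number $\mu$ divide $n/2$, the image $z$ of $t^{n/2}$ is a central involution of $E/Z_E$. Its shadow is the half-turn.

In type II, $\psi$ is injective on $C_E$ by (IIb). Let $Z_E$ be the kernel of the homomorphism $E\to D(2q)\times L$ given by the reduction of $E/C_E$ modulo $t^q$ and by $\psi$. Then $t^n\in Z_E\le E^+$ and $Z_E\cap C_E=\{1\}$, so $Z_E$ is infinite cyclic, and
\begin{equation}\label{eq:II}
E/Z_E\le D(2q)\times L.
\end{equation}

In both types, every non-trivial $w\in Z_E$ satisfies $\|w\|\ge q\|t\|$.

\begin{lem}\label{lem:models}
In type {\rm I} the following hold.
\begin{itemize}
\item[(a)] Every chain $x_0,\dots,x_\sigma$ in a model satisfies $x_\sigma\in\langle x_0,\dots,x_{\sigma-1}\rangle$.
\item[(b)] Let $g_1,\dots,g_s\in E/Z_E$, where $s\le\sigma+1$, have trivial shadows and trivial $L$-coordinates. Then they are centralized by an element $r\in E/Z_E$ whose shadow is a quarter-turn, and such that $[r,g]$ is central of order at most $2$ for every $g\in E/Z_E$ with trivial $L$-coordinate.
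\end{itemize}
\end{lem}

\begin{proof}
(a) Every chain in a dihedral group satisfies $x_3x_2^{-1}=x_1x_0^{-1}$. Hence the chain $u_j=x_{j+3}x_{j+2}^{-1}x_jx_{j+1}^{-1}$, $0\le j\le\sigma-3$, lies in a group of order less than $2^{\sigma-2}$. So one of its terms belongs to the subgroup generated by the preceding terms. Conjugating, we see that this is true of $u_{\sigma-3}$, and the claim follows.

(b) Let $r_0$ be the image of $t^{n/2^{s+2}}$. The exponent here is a multiple of $\mu$, so in \eqref{eq:I} the element $r_0$ is trivial in $M$ and is a rotation in every factor $D(2n)$. Put $r_j=r_{j-1}g_jr_{j-1}g_j^{-1}$ and $r=r_s$. In a factor $D(2n)$ where all $g_j$ are rotations, in particular in the first one, $r$ agrees with $t^{n/4}$. In the other factors $D(2n)$ and in $M$ it is trivial. All claims can now be read off coordinatewise.
\end{proof}

\begin{lem}\label{lem:type}
Let $\Gamma$ be of type {\rm I} or {\rm II} and act $1$-thinly. Consider a filling satisfying {\rm (SC)} in which, for every $E\in\E$, either $Z_E$ is standard or $Z_E=E$. Then $\bar\Gamma$ has an $L$-colouring of the same type, with the same parameters.
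\end{lem}

\begin{proof}
If $Z_E=E$, then $E$ is infinite cyclic and $\bar E$ is trivial. Such $E$ play no role below.

{\it The colouring.} For an old subgroup $K$ with a lift $\alpha$, put $\chi_K=\chi_{\alpha(K)}\circ\alpha$. Since $\psi$ factors through $\bar E$, Lemma~\ref{lem:lifts}(c) shows that the conjugacy class of $\chi_K$ does not depend on $\alpha$. A new subgroup lies in a unique apex stabilizer $\bar E$, and we colour it by the homomorphism induced by $\psi$. By Lemma~\ref{lem:lifts}(a),(b), this is a colouring. On all subgroups of $\bar E$ it is given by the $L$-coordinate in \eqref{eq:I} or \eqref{eq:II}.

\smallskip{\it Type} II. If $E\ne E^+$, then $\Gamma$ has an element of even order, so $n$ is even. Thus \eqref{eq:II} gives $\bar E^n=\{1\}$ in all cases. The elements of $E\setminus E^+$ have finite even order, so they are not killed by $\psi$. Hence the colourless elements of $\bar E$ embed in the rotation subgroup of $D(2q)$. This proves (IIa).

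A subgroup of $E$ of odd order lies in $C_E$, on which $\psi$ is injective. Consequently no non-trivial colourless subgroup of $\bar\Gamma$ has a lift into a member of $\E$. Let $u\ne1$ be colourless, and let $K=\langle u,\bar hu\bar h^{-1}\rangle$ be finite. If $K$ is new, then $\langle u\rangle$ and its conjugate are new by Lemma~\ref{lem:lifts}(b), with the same apex. So $\bar h$ fixes this apex and has finite order. If $K$ has a lift $\alpha$, take a preimage $h$ of $\bar h$. The maps $\alpha$ and $\iota_h^{-1}\alpha\iota_{\bar h}$ are two lifts of $\langle u\rangle$, and they are conjugate under $N$ by Lemma~\ref{lem:lifts}(c). So $h$ can be chosen to conjugate $\alpha(u)$ into $\alpha(K)$, and then it has finite order. This proves (IIb).

\smallskip{\it Type} I. We first show that
\begin{equation}\label{eq:fusion}
\text{any two lifts of an old subgroup of }\bar\Gamma\text{ are conjugate in }\Gamma.
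\end{equation}
By Lemma~\ref{lem:lifts}(c), we may assume that both are lifts into $E$. Their images in $E/C_E$ are either both trivial, or generated by reflections that differ by a power of $t^n$. Conjugating one lift by a power of $t^{n/2}$, we bring both images into one finite subgroup of $E$. The conjugated map is still a lift, because $z$ is central. Finite subgroups of $E$ embed in $\bar E$, so the two lifts now coincide.

\smallskip{\it Proof of} (Ia). Consider a frame in $\bar\Gamma$ with core $C$. If $C$ is new, then by Lemma~\ref{lem:lifts}(a) the frame maps to some $\bar E$ identically on $C$, and we use \eqref{eq:I}. Suppose that $C$ has a lift $\alpha$. It is enough to extend $\alpha$ to a homomorphism from the given frame to a frame in $\Gamma$ with core $\alpha(C)$. For a frame $C\rtimes\Z$ this follows from \eqref{eq:fusion}. For an amalgam, we have to extend $\alpha$ to a homomorphism $A\to\Gamma$ whenever $|A:C|=2$.

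If $A$ is old, this again follows from \eqref{eq:fusion}. If $A\le\bar E$ is new, then its shadow has order at most $4$ and is generated by the shadow of $C$ and the half-turn. Hence $A\le F\times\langle z\rangle$, where $F$ is the full preimage in $\bar E$ of the shadow of $C$. The group $F$ is old. Project $A$ to $F$ and apply a lift of $F$, conjugated so as to extend $\alpha$.

\smallskip{\it Proof of} (Ib). Put $l=\sigma+2$. Let $g_0,\dots,g_l$ be a tame colourless chain in $\bar\Gamma$, with conjugator $h$ and finite subgroup $C$. Write
$$A_0=\langle C,g_0\rangle,\quad A_1=\langle C,g_l\rangle,\quad K_0=\langle g_0,\dots,g_{l-1}\rangle,\quad K_1=hK_0h^{-1}.$$
The conclusion involves only $g_1,\dots,g_{l-1}$, so we are free to change $g_0$, $g_l$, $h$ and $C$.

We use the following {\it folding} operation. Suppose that $A_0\le\bar E$ is new, $C$ is old, and the shadow of $g_0$ is a reflection. Then the shadow of $A_0$ has order $4$, so the shadows of $g_0$ and $C$ are given by perpendicular reflections. Let $r$ be as in Lemma~\ref{lem:models}(b), and put $g_0'=rg_0r^{-1}$. This element differs from $g_0$ by a central element of order at most $2$, so $C$ has index at most $2$ in $\langle C,g_0'\rangle$. The latter group has the same shadow as $C$, so it is old.

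{\it Step 1: we may assume that $K_0$ is old.} Suppose that $K_0$ is new, with apex $v$ and apex stabilizer $\bar E$. If $hv=v$, then the chain and its conjugator lie in $\bar E$. The conclusion then follows from \eqref{eq:I} and Lemma~\ref{lem:models}(a).

Let $hv\ne v$. Then $A_0$ fixes $v$ and $A_1$ fixes $hv$, so $C$ fixes two apices and is old. The conjugate subgroups $\langle g_0,\dots,g_{l-2}\rangle$ and $\langle g_1,\dots,g_{l-1}\rangle\le C$ are old and generate the new group $K_0$. Their shadows are therefore generated by distinct reflections. It follows that $g_1,\dots,g_{l-2}$ have trivial shadows and that the shadow of $g_0$ is a reflection. Choose $r$ centralizing $g_1,\dots,g_{l-2}$, and replace
$$h\ \text{ by }\ hr^{-1},\qquad g_0\ \text{ by }\ rg_0r^{-1},\qquad g_l\ \text{ by }\ hr^{-1}g_{l-1}rh^{-1}.$$
We obtain a colourless chain again. Its last term differs from $g_l$ by a central element of $h\bar Eh^{-1}\ge A_1$ of order at most $2$, so the chain is still tame. By the folding operation, $A_0$ is now old, and hence so is $K_0$.

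{\it Step 2: we may assume that $A_0$ and $A_1$ are old.} By Step 1, $K_0$ and $K_1$ are old. Suppose first that $C\le\bar E$ is new. Then the whole chain lies in $\bar E$. If it generates an old subgroup, take this subgroup as $C$. If not, the shadows of $K_0$ and $K_1$ are generated by distinct reflections. Then $g_1,\dots,g_{l-1}$ have trivial shadows, and we take the image of $C_E$ as $C$. In both cases $A_0$ and $A_1$ become old.

Suppose next that $C$ is old and $A_0=\langle C,K_0\rangle$ is new. The shadows of $C$ and $K_0$ are generated by distinct reflections. So $g_1,\dots,g_{l-1}$ have trivial shadows and the shadow of $g_0$ is a reflection. Choose $r$ centralizing $g_1,\dots,g_{l-1}$, and replace $g_0$ by $rg_0r^{-1}$ and $h$ by $hr^{-1}$. This makes $A_0$ old and does not change $C,g_1,\dots,g_l$. If $A_1$ is new, do the same to the reversed chain.

{\it Step 3: lifting the chain.} By \eqref{eq:fusion}, there are maps $\alpha_i\colon A_i\to\Gamma$, conjugate to lifts, which agree on $C$. The maps $\alpha_0$ and $\alpha_1\iota_h$ on $K_0$ are both conjugate to lifts of $K_0$, hence to each other. Therefore $\alpha_0(g_0),\dots,\alpha_0(g_{l-1}),\alpha_1(g_l)$ is a tame colourless chain in $\Gamma$. As $\alpha_0$ is injective, (Ib) for $\Gamma$ gives the conclusion.
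\end{proof}

\section{Periodic quotients}

We now iterate the construction.

\begin{lem}\label{lem:periodic}
There is an absolute constant $c_0\ge1$ with the following property. Let $\Gamma$ be of type {\rm I} or {\rm II}, with $q\ge c_0\nu$. Suppose that $\Gamma$ acts $\theta_1$-thinly on a $\delta_1$-hyperbolic length space $X$, and that $\|g\|\ge c_0/q$ for all $g$ of infinite order. Then $\Gamma$ has a quotient $\Gamma_\infty$ with $\Gamma_\infty^n=\{1\}$, in which every non-trivial element that moves some point of $X$ by at most $1$ remains non-trivial.

If the type is {\rm I} and $L=\{1\}$, then $\Gamma_\infty=\Gamma/\Gamma^n$, and this group is again of type {\rm I}.
\end{lem}

\begin{proof}
We begin with a bound on overlaps, valid for any $\theta_1$-thin action of a group of the given type on a $\delta_1$-hyperbolic space. Let $h,h'$ have infinite order, with $\|h\|,\|h'\|\le1/\nu$. Let $x$ and $y$ lie in the $5\delta_1$-neighborhoods of both cylinders. By (H3), the elements $h'$ and $h^j$, $|j|\le\nu$, belong to $S(x,y;O(\delta_1))$. So do the elements $g_j=h^j[h',h]h^{-j}$, $0\le j\le\nu$.

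By (T3), there is an absolute constant $\Delta_1$ such that, if $|x-y|>\Delta_1$, the elements $g_j$ have finite order and generate a finite group. By Lemma~\ref{lem:chain} this group is normalized by $h$, so it lies in $E_\Gamma(h)$. Then $h'hh'^{-1}=g_0h\in E_\Gamma(h)$, which forces $E_\Gamma(h')=E_\Gamma(h)$. Thus for $E_\Gamma(h)\ne E_\Gamma(h')$ the overlap has diameter at most $\Delta_1$.

Choose an absolute $\lambda\in(0,1/2]$ with $\lambda\delta_1\le\delta_0$, $\lambda\Delta_1\le\Delta_0$ and $\lambda\theta_1\le1$. Put
$$c_0=\frac{10\Lambda^2}{\lambda^2},\qquad \varepsilon=\frac{10\Lambda}{\lambda q},\qquad\text{so that}\qquad\varepsilon\le\frac{c_0}q\le\frac1\nu.$$
We construct groups $\Gamma_i$ of the given type, acting $\theta_1$-thinly on $\delta_1$-hyperbolic spaces $X_i$, with $\|g\|\ge\varepsilon$ for all $g$ of infinite order. Start with $(\Gamma_0,X_0)=(\Gamma,X)$.

Given $(\Gamma_i,X_i)$, let $\E$ consist of the groups $E_{\Gamma_i}(h)$ with $0<\|h\|\le c_0/q$, and let all $Z_E$ be standard. The action on $\lambda X_i$ is $1$-thin. It satisfies (SC), by the bound on overlaps and because $\lambda q\varepsilon=10\Lambda$. Let $(\Gamma_{i+1},X_{i+1})$ be the result of this filling. Lemma~\ref{lem:type} preserves the type. Lemma~\ref{lem:thinquot}, with $\eta=\lambda c_0/q=\Lambda\varepsilon$, gives the other properties.

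Let $\Gamma_\infty$ be the direct limit. The maps $X_i\to X_{i+1}$ are equivariant and $\lambda$-Lipschitz. So the image of any $g\in\Gamma$ eventually satisfies $\|g\|\le c_0/q$, and it has finite order one step later. This order divides $n$. The claim about surviving elements follows from Theorem~\ref{thm:sc}(d), applied at each step.

In type I only $n$-th powers are killed, so $\Gamma_\infty=\Gamma/\Gamma^n$. A frame or a tame chain in $\Gamma_\infty$ is described by finitely many elements and relations, so it lifts to some $\Gamma_i$, with its finite subgroups lifting isomorphically. Hence (Ia) and (Ib) pass to the limit when $L=\{1\}$.
\end{proof}

\begin{lem}\label{lem:B}
Fix the parameters of type {\rm I} or {\rm II}, with $q\ge c_0\nu$ and $q$ larger than a suitable absolute constant. Then $B(2,q)$ is infinite, and with the trivial colouring it is of the given type.
\end{lem}

\begin{proof}
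The group is infinite by \cite{NA,Iv,Lys}. In type II the conditions are obvious. In type I, apply Lemma~\ref{lem:periodic} to the torsion-free group $F_2$, acting on its Cayley tree, with $L=\{1\}$. Conditions (T1) and (T2) are clear. The commutators in (T3) fix the midpoint of $[x,y]$, so they are trivial.
\end{proof}

\section{Simple quotients}

Let $G$ be a non-elementary hyperbolic group with $E(G)=\{1\}$, and let $\A\subset G\setminus\{1\}$ be a finite generating set. Given periodic groups $H'$, $B$ and $B'$, put
$$\Gamma=G*H'*B*B',$$
and let $X$ be the Cayley graph of $\Gamma$ with respect to $\A\cup H'\cup B\cup B'$. It is assembled in a tree-like way from complete graphs and copies of the Cayley graph of $G$, glued at cut vertices. So it is $\delta$-hyperbolic for some $\delta\ge1$ depending only on $G$.

\begin{lem}\label{lem:start}
There are $\theta_G,\varepsilon_G>0$, independent of $H',B,B'$, such that the action of $\Gamma$ on $X$ is $\theta_G$-thin and $\|g\|\ge\varepsilon_G$ for all $g$ of infinite order.
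\end{lem}

\begin{proof}
An element of infinite order is either conjugate into $G$ or has $\|g\|\ge2$. In a hyperbolic group the non-zero numbers $\|g\|$ are bounded away from $0$. This gives $\varepsilon_G$, and (T2) follows from (H4).

Let $d$ be a large absolute multiple of $\kappa\delta$. There is $J$, depending only on $G$, such that $|S(x,y;2d)|\le J$ whenever $|x-y|\ge J$. Indeed, suppose that some vertex separates $x$ from $y$ and is farther than $2d$ from both. Every element of $S(x,y;2d)$ sends it to a nearby vertex of a fixed geodesic $[x,y]$, and the action on vertices is free. If there is no such vertex, then all of $[x,y]$ except short end pieces lies in one copy of the Cayley graph of $G$. The set $S(x,y;2d)$ preserves this copy, and the bound follows from its local finiteness.

By Lemma~\ref{lem:local}, it suffices to show that $S=S(x,y;\kappa\delta)$ is good when $|x-y|$ is large in terms of $G$. Let $\gamma_0=[x,y]$, and let $\gamma_{i+1}$ be the middle half of $\gamma_i$. Let $S_i$ be the set of elements that move all points of $\gamma_i$ by at most $d$. Then $S\subset S_0\subset S_1\subset\dots$, and $S_i=S_{i+1}$ for some $i\le J$.

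If all products of two elements of $S_i$ have finite order, they lie in $S_{i+1}$ by (H1). Then $S_i$ is a finite group, and $S$ is good. Otherwise some $g$ of infinite order moves the points of $\gamma_i$ by at most $2d$. By (T2), $\gamma_{i+1}$ is $O(\delta)$-close to $Y_g$. For $s\in S$, the elements $g^{-j}sg^j$, $0\le j\le J$, move the points of $\gamma_{i+2}$ by at most $2d$, so two of them coincide. Thus $S$ centralizes a non-trivial power of $g$. This centralizer is finite-by-cyclic, so $S$ is good.
\end{proof}

\begin{lem}\label{lem:embed}
There is $q_0=q_0(G)$ with the following property. Let $H'$ be a countable group of exponent $n$. Suppose that $G$ and $H'$ have $L$-colourings of the same type, with the same parameters, and that $q\ge\max\{q_0,c_0\nu\}$. Then $H'$ is $n$-embeddable over $G$.
\end{lem}

\begin{proof}
Let $B$ and $B'$ be copies of $B(2,q)$ with the trivial colouring, and form $\Gamma$ and $X$ as above. A non-trivial finite subgroup of $\Gamma$ lies in a unique conjugate of a free factor, and the factors are malnormal. So the colourings of the factors define a colouring of $\Gamma$. For the same reason, each non-trivial instance of (Ia)--(IIb) takes place in one conjugate of one factor. By Lemma~\ref{lem:B}, $\Gamma$ is of the given type.

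\smallskip{\it Four words in $G$.} By \cite[Lemma 8]{MOS}, $G$ contains a malnormal, quasi-isometrically embedded free subgroup $F$ with a basis $f_1,f_2$. For a large integer $s$ put
$$w_j=\prod_{i=js+1}^{(j+1)s}f_1f_2^{\,i},\qquad j=1,\dots,4.$$
The lengths of the $w_j$ in $G$ grow quadratically in $s$. There is also a number $\Pi$, growing linearly in $s$, with the following property: if geodesics $g[1,w_i]$ and $g'[1,w_j]$ in $G$ stay $O(\delta)$-close along a length greater than $\Pi$, then $g=g'$ and $i=j$. Indeed, neighborhoods of distinct cosets of a malnormal quasiconvex subgroup have uniformly bounded intersections, so $gF=g'F$. The corresponding paths in the Cayley tree of $F$ then share a subpath labelled by some $f_1f_2^{\,k}f_1$. This label determines the word and the position in it.

\smallskip{\it The relators.} Let $\Omega\subset G\setminus\{1\}$ be a finite set that contains $\A$ and meets every conjugacy class of non-trivial torsion elements. Let $\beta_1,\beta_2$ generate $B$, and let $\beta_3,\beta_4$ generate $B'$. Choose non-trivial $b_1,b_2,\ldots\in B$ with $b_i\ne b_j^{\pm1}$ for $i\ne j$, and let $b_i'\in B'$ be their copies. Let $(x_j)_{j\in\N}$ be any sequence in $H'$ that contains every element. Consider the words
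\begin{align*}
&\beta_jw_j, &&1\le j\le4,\tag{R1}\\
&x_ju_j,\quad\text{where }u_j=\prod_{i\in I_j}b_ib_i', &&j\in\N,\tag{R2}\\
&a\prod_{i\in I_{a,x}}(b_ixb_i^{-1})(b_i'xb_i'^{-1}), &&a\in\A,\ x\in\Omega\cup(H'\setminus\{1\}).\tag{R3}
\end{align*}
Here the sets $I_j$ and $I_{a,x}$ are pairwise disjoint blocks of $s^2$ consecutive positive integers.

Each relator $r$ is cyclically reduced in the free product. So the powers of $r$ trace a geodesic axis in $X$, which is $O(\delta)$-close to $Y_r$. Suppose that translates of the axes of two relators $r,r'$ stay $O(\delta)$-close along a length greater than $3\Pi$. Away from the ends of this stretch they pass through the same cosets of the factors and read the same syllables.

If $r$ or $r'$ is of the form (R2) or (R3) and $s$ is large, the axes share twenty consecutive syllables. Among these are two adjacent syllables $b_i^{\pm1}$, $b_i'^{\pm1}$ with the same index. The index determines the relator and the position in it, and the order of the two syllables determines the direction. If both relators are of the form (R1), then a piece of the stretch longer than $\Pi$ lies in one coset of $G$, and the choice of the $w_j$ applies. In both cases $r=r'$, and the two translating elements lie in the same left coset of $\langle r\rangle$.

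It follows that $E_\Gamma(r)=\langle r\rangle$ for every relator $r$. Let $\E$ consist of the conjugates of these subgroups, with $Z_E=E$. The overlaps in (SC) are bounded linearly in $s$, while $\|r\|$ is bounded below quadratically in $s$. So we can fix $s$ and then $\lambda_0\in(0,1]$, both depending only on $G$, such that:
\begin{itemize}
\item the action on $\lambda_0X$ is $1$-thin, and the filling satisfies (SC);
\item the elements of $\Omega\cup H'$ move the vertex $1$ of $\lambda_0X$ by at most $1$.
\end{itemize}

\smallskip{\it The quotient.} By Lemmas~\ref{lem:thinquot} and~\ref{lem:type}, the resulting group $\bar\Gamma$ is of the given type and acts $\theta_1$-thinly on $\bar X$. Its elements of infinite order satisfy $\|\bar g\|\ge\min\{1,\lambda_0\varepsilon_G/\Lambda\}$. This is at least $c_0/q$ if $q_0$ is large in terms of $G$. Lemma~\ref{lem:periodic} gives a quotient $\Gamma_\infty$ of $\bar\Gamma$ with $\Gamma_\infty^n=\{1\}$. By that lemma and Theorem~\ref{thm:sc}(d), $\Gamma_\infty$ is non-trivial.

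By (R1) and (R2), the map $G\to\Gamma_\infty$ is surjective. Being finitely generated and non-trivial, $\Gamma_\infty$ has a simple quotient $Q$. If some $x\in\Omega\cup(H'\setminus\{1\})$ were trivial in $Q$, then (R3) would make every $a\in\A$ trivial in $Q$, which is impossible. Hence $H'$ embeds in $Q$, the exponent of $Q$ is $n$, and the kernel of $G\to Q$ is torsion-free.

It remains to count the quotients. By (R1), $u_j$ is equal in $Q$ to the image of an element of $G$ that does not depend on the sequence $(x_j)$. By (R2), this element lies in the kernel of $G\to Q$ exactly when $x_j=1$. Enumerate $H'$ by the terms with even indices, and vary the other terms. We obtain continuum many different kernels. There are only countably many homomorphisms from $G$ to a given countable group, so continuum many of the quotients are pairwise non-isomorphic.
\end{proof}

We can now prove the theorems, with $c=128c_0$. In each proof we put $H'=H\times\Z/n\Z$, a group of exponent $n$.

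\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use type I with $\sigma=k_0-1$ and $\mu=n_0$. Then $2^{\sigma+3}\mu$ divides $p(G)$. Let $L=H'$, colour $H'$ by the inclusions, and colour $G$ trivially. The group $H'$ has no non-trivial colourless elements, so it is of type I.

Consider a frame $E$ in $G$ with core $C$. If $E$ is finite, it is isomorphic to a finite subgroup of $G$ and is itself a model. Otherwise let $t$ generate the translation subgroup of $E/C$, and put $k=n_0/2$. The exponent of $Hol(C)$ divides $k$. Hence $t^k$ centralizes $C$, and $(t^jw)^k=t^{jk}$ for all $w\in C$ and $j\in\Z$. It follows that $\langle t^k\rangle$ is normal in $E$ and that $M=E/\langle t^k\rangle$ satisfies $M^{n_0}=\{1\}$. The core embeds in $M$ and has order less than $2^{k_0-3}=2^{\sigma-2}$. This proves (Ia).

If a tame chain in $G$ violated (Ib), then $g_{j+1}\notin\langle g_1,\dots,g_j\rangle$ for all $0\le j\le\sigma$. The finite group $\langle g_1,\dots,g_{\sigma+1}\rangle$ would have order at least $2^{\sigma+1}$, which is impossible. So $G$ is of type I.

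Finally, if $n\ge cm$ and $n\ge\max\{q_0,2c_0(\sigma+2)\}$, then $q=n\ge c_0(m+\sigma+2)$, and Lemma~\ref{lem:embed} applies.
\end{proof}

\begin{rem}
If $E(G)\ne\{1\}$, Theorem~\ref{thm:main} holds for $G/E(G)$ also with $p(G)$ in place of $p(G/E(G))$. Indeed, every frame in $G/E(G)$ is the quotient by $E(G)$ of a frame in $G$, so the same proof works with the values of $k_0$ and $n_0$ computed in $G$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Take an injective $L_0$-colouring of $G$ with $L_0^m=\{1\}$, and put $L=L_0\times H'$. Neither $G$ nor $H'$ has non-trivial colourless elements. So both are of type II, and both are of type I whenever the divisibility conditions of that type hold. Let $n_1=\max\{64q_0,q_0^2\}$.

If $2m$ and $2^7$ divide $n$, use type I with $\sigma=3$ and $\mu=2$. Then $q=n\ge c_0(m+5)$. In the remaining cases use type II. If $2^7$ does not divide $n$, then $q\ge n/64\ge\max\{q_0,2c_0m\}$. If $2m$ does not divide $n$, then $n\ge cm^2$ and $n/m$ is odd, so $q\ge n/m\ge\max\{\sqrt n,cm\}$. In each case Lemma~\ref{lem:embed} applies.
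\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $q$ be the largest odd divisor of $n$, so that $H^q=\{1\}$. Suppose first that $q\ge\max\{q_0,c_0(e+1)\}$. Take an injective $L_0$-colouring of $G$ with $L_0^e=\{1\}$. Put $m=e$ and $L=L_0\times\Z/n\Z$, and colour $H'$ by its projection to $\Z/n\Z$. The group $H'$ is periodic and its colourless elements have odd order. So both $G$ and $H'$ are of type II, and Lemma~\ref{lem:embed} applies.

Otherwise the admissible number $m=\operatorname{lcm}(e,q)$ is bounded in terms of $G$ and $e$. Then Theorem~\ref{thm:mult} applies as soon as $n$ is large.
\end{proof}

\begin{rem}\label{rem:open}
We have not decided whether, for large even $n$, every countable group of exponent $n$ embeds in a finitely generated simple group of exponent $n$. Our argument needs chains of conjugates to be much shorter than $n$, and this can fail in such a group. For example, let $n$ be a power of $2$, and let a generator of $\Z/n\Z$ act on $\mathbb F_2[T]/(T-1)^{n-1}$ as multiplication by $T$. The semidirect product has exponent $n$ and contains a chain of $n-1$ independent commuting involutions.
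\end{rem}

\end{document}
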